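\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OOO}{\mathcal O}
\newcommand{\III}{\mathcal I}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{Segre's bound for finite schemes with nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite subscheme of $\PP^n$ imposes independent
conditions on forms of degree $d+1$ if it meets every $k$-plane in
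length at most $dk+1$. This follows from a sharp inequality of
Cauchy--Davenport type that holds over every finite-dimensional
commutative algebra.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

We work over an algebraically closed field $\kk$ of any
characteristic. Algebras are commutative and unital. Apart from
polynomial rings, all algebras and modules have finite dimension
over $\kk$. The product of two subspaces is the linear span of the
products of their elements.

A finite subscheme $Z\subset\PP^n$ is said to be $d$-normal if
$H^1(\PP^n,\III_Z(d))=0$, that is, if it imposes $\deg Z$
independent conditions on forms of degree $d$. The simplest
obstruction to normality is a linear subspace that contains too
much of $Z$. For reduced schemes, Eisenbud and Koh deduced the
following criterion from the matroid partition theorem of Edmonds
(\cite{Ed65}).

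\begin{theorem}\label{theorem:EK}
Let $Z\subset\PP^n$ be a reduced finite scheme and let $d$ be a
positive integer. If $\deg(Z\cap\Lambda)\leq d\dim\Lambda+1$ for
every linear subspace $\Lambda$, then $Z$ is $d$-normal.
\end{theorem}
\begin{proof} See \cite{EK89}. \end{proof}

For an arbitrary finite scheme $Z$ of length at least $2$, we put
\[
\mu(Z)=\max_{\dim\Lambda\geq 1}\frac{\deg(Z\cap\Lambda)-1}{\dim\Lambda}\geq 1.
\]
The theorem says that a reduced scheme is normal in degree
$\lceil\mu(Z)\rceil$. Estimates of this shape are named after
B.~Segre. The degree cannot be lowered, since $dn+2$ points of a
rational normal curve in $\PP^n$ are not $d$-normal.

The finite schemes that arise from singularities or from fibers of
projections are usually not reduced. This leads to the following
question.

\begin{question}\label{question:Segre}
Is every finite scheme $Z\subset\PP^n$ normal in a degree that
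depends only on $\mu(Z)$? Does the degree $\lceil\mu(Z)\rceil$
suffice?
\end{question}

Both answers are positive for schemes in linearly general position
(\cite{EH92}). For fat points, Nagel and Trok proved a stronger
statement, in which lengths are replaced by sums of multiplicities
(\cite{NT20}). For an arbitrary scheme $Z$ spanning $\PP^n$, there
is the bound $\lceil(\deg Z-n-1)/t\rceil+1$, where $t$ is the least
dimension of a $(t+2)$-secant $t$-plane (see \cite{Kw00}, and
\cite{LP24} for the schemes that come close to it). There is also a
bound in terms of the Loewy lengths of the components of $Z$
(\cite{Ni15}). Neither is controlled by $\mu(Z)$. For instance, if
$\mu(Z)=d$, $\deg Z=dn+1$, and $Z$ has a trisecant line, then the
first bound equals $(d-1)n+1$.

The proof of Theorem~\ref{theorem:EK} splits $Z$ into independent
subsets, which has no meaning for a scheme supported at one point.
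The linear form of Kneser's addition theorem is another natural
tool. It is known for reduced algebras and, more generally, for
algebras with finitely many subalgebras (\cite{MZ15}, \cite{BL17}).
It shows that a minimal reduced scheme that is not $d$-normal has
length at least $dk+2$, where $k$ is the dimension of its span.
With nilpotents this fails.

\begin{example}\label{example:Stanley}
Stanley constructed a graded Gorenstein algebra with Hilbert
function $(1,13,12,13,1)$ (\cite{St78}). It defines a scheme $Z$
that spans $\PP^{13}$ and is not $3$-normal. Every proper subscheme
of $Z$ is $3$-normal, because every nonzero ideal contains the
socle. However, $\deg Z=40<3\cdot 13+2$.
\end{example}

Our main result answers the first part of
Question~\ref{question:Segre}, with a degree that exceeds
$\lceil\mu(Z)\rceil$ by at most one.

\begin{theorem}\label{theorem:main}
A finite scheme $Z\subset\PP^n$ of length at least $2$ is
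$d$-normal for every integer $d\geq 2$ such that
\[
d\geq\mu(Z)+1-\frac{2}{\mu(Z)}.
\]
In particular, it is normal in degree $\lceil\mu(Z)\rceil+1$.
\end{theorem}

We derive it from an addition theorem. Let $A$ be an algebra, let
$V\subset A$ be a subspace containing $1$, and let $\mu\geq 1$ be a
real number. We call the pair $(A,V)$ \emph{$\mu$-sparse} if
\begin{equation}\label{equation:sparse}
\dim A'-1\leq\mu(\dim V'-1)
\end{equation}
for every nonzero quotient algebra $A'$ of $A$, where $V'$ is the
image of $V$.

\begin{theorem}\label{theorem:addition}
Let $(A,V)$ be $\mu$-sparse and let $W$ be a subspace of an
$A$-module $M$. If $W$ generates $M$ and $VW$ contains no nonzero
submodule of $M$, then
\[
\dim VW\geq\dim W+\frac{\dim M}{\mu+1}.
\]
\end{theorem}

Equality is attained for every integer $\mu\geq 2$. Indeed, take
$M=A=\kk[t]/(t^{\mu+1})$, $V=\langle 1,t\rangle$, and $W=\kk$.

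The monomial case already concerns a classical problem. Put
$\NN=\{0,1,2,\ldots\}$ and order $\NN^s$ coordinatewise. A finite
nonempty set $R\subset\NN^s$ is called fundamental if it is closed
downward. The density of a set $X\subset\NN^s$ containing $0$ is
the infimum of $(|X\cap R|-1)/(|R|-1)$ over all fundamental sets
$R\ne\{0\}$. Let $\alpha$, $\beta$, $\gamma$ be the densities of
such sets $X$, $Y$, $X+Y$. For $s=1$, Mann proved that
$\gamma\geq\min\{1,\alpha+\beta\}$ (\cite{Ma42}), and Khinchin
proved that the $h$-fold sumset $hY$ is $\NN$ once $h\beta\geq 1$
(\cite{Kh32}). For arbitrary $s$, Kvarda obtained
$\gamma\geq\alpha+\beta-\alpha\beta$ (\cite{Kv63}), and Freedman
obtained $\gamma\geq\beta/(1-\alpha)$ when $\alpha+\beta<1$
(\cite{Fr66}). In every dimension, we get Mann's estimate with an
error at most $\min\{\alpha,\beta\}^2$, and Khinchin's with one
more summand.

\begin{corollary}\label{corollary:lattice}
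If $\beta>0$, then
$\gamma\geq\min\{1,\alpha+\frac{\beta}{1+\beta}\}$, and $hY=\NN^s$
for every integer $h\geq\frac{1}{\beta}+1$.
\end{corollary}

We do not settle the second part of Question~\ref{question:Segre}
in general. Theorem~\ref{theorem:main} settles it when
$\mu(Z)\leq 2$, the case $\mu(Z)=1$ being trivial, and
Proposition~\ref{proposition:cones} settles it for cones such as
the scheme of Example~\ref{example:Stanley}.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Subspaces and the submodules they generate}

The proof of Theorem~\ref{theorem:addition} uses sparseness only
through the next estimate. It is a linear counterpart of the
inequality of \cite{Kv63}. We prove it by the method of atoms of
Hamidoune (\cite{Ha96}), which was adapted to subspaces in
\cite{BSZ18} and \cite{BL17}.

\begin{lemma}\label{lemma:generation}
Let $(A,V)$ be $\mu$-sparse. Every subspace $W$ of an $A$-module
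satisfies
\[
\dim AW\leq\dim W+\mu(\dim VW-\dim W).
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $\psi(W)$. Since
$V(W\cap W')\subset VW\cap VW'$, we have
\begin{equation}\label{equation:submodular}
\psi(W\cap W')+\psi(W+W')\leq\psi(W)+\psi(W').
\end{equation}
We argue by induction on $\dim A$, and we may assume that $W\ne 0$.
A basis of $W$ gives a surjection $A^r\to AW$. Passing to preimages
adds the dimension of its kernel to both sides of the desired
inequality. Hence it is enough to show that $\psi(U)\geq r\dim A$
for every subspace $U$ with $\kk^r\subset U\subset A^r$.

By (\ref{equation:submodular}), there is a smallest one among the
subspaces of this kind that minimize $\psi$. Call it $U$. Let $g$
be an $r\times r$ matrix over $A$ whose columns lie in $U$. If $g$
is invertible, then $g^{-1}U$ contains $\kk^r$ and also minimizes
$\psi$. Thus $U\subset g^{-1}U$, that is, $gU\subset U$. In
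general, $g+t\cdot\mathrm{Id}$ is invertible for some $t\in\kk$ and
has its columns in $U$, so that again $gU\subset U$. Applying this
to the matrices over $\kk$, we get $U=H^r$ for a subspace
$H\subset A$ containing $1$. Applying it to the scalar matrices
with entry in $H$, we see that $H$ is a subalgebra. It remains to
prove that $\psi(H)\geq\dim A$.

For $H=\kk$ this is (\ref{equation:sparse}). Otherwise
$H=\kk\oplus\mathfrak p$, where $\mathfrak p\ne 0$ is a maximal
ideal of $H$. Since $H$ is Artinian, some nonzero element of $H$
annihilates $\mathfrak p$. Therefore, $J=A\mathfrak p$ is a proper
ideal of $A$, and it is a module over a proper quotient of $A$. The
induction hypothesis gives $\dim J\leq\psi(\mathfrak p)$. Let $V'$
be the image of $V$ in $A/J$. The space $VH$ maps onto $V'$, and
the kernel contains $V\mathfrak p$. Hence
$\dim VH\geq\dim V\mathfrak p+\dim V'$, and
\[
\psi(H)\geq\psi(\mathfrak p)+1+\mu(\dim V'-1)\geq\dim J+\dim A/J.
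\qedhere
\]
\end{proof}

The lemma is weak when $\dim W$ is much larger than
$\dim VW-\dim W$. To deal with that case we study the second
differences of Hilbert functions.

\subsection{Contracting and expanding triples}

In the rest of this section, $V$ is any nonzero vector space of
finite dimension. A \emph{triple} is a graded module
$E=(E_0,E_1,E_2)$ over the symmetric algebra of $V$ that lives in
degrees $0$, $1$, $2$. Homomorphisms of triples preserve degrees.
We put
\[
a(E)=\dim E_1-\dim E_0,\quad b(E)=\dim E_2-\dim E_1,\quad
\theta(E)=b(E)-a(E).
\]
These numbers are additive in exact sequences. The dual triple
$E^\vee=(E_2^*,E_1^*,E_0^*)$ satisfies
\[
a(E^\vee)=-b(E),\qquad b(E^\vee)=-a(E),\qquad\theta(E^\vee)=\theta(E).
\]
We say that $E$ is
\begin{itemize}
\item \emph{contracting} if each quotient $Q$ of $E$ either has
$b(Q)<0$ or lives in degree $0$;
\item \emph{expanding} if $b(E')\geq 0$ for each subtriple $E'$,
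and $V$ annihilates no nonzero element of $E_0$;
\item \emph{balanced} if $a(E)=b(E)=0$.
\end{itemize}

\begin{lemma}\label{lemma:torsion}
Contracting triples are closed under quotients and extensions.
Expanding triples are closed under subtriples and extensions. Every
triple $E$ has a largest contracting subtriple $c(E)$, and $E/c(E)$
is expanding.
\end{lemma}

\begin{proof}
A quotient of an extension is an extension of quotients. This gives
the first assertion, the existence of $c(E)$, and the equality
$c(E/c(E))=0$. The other assertions follow once we know that $E$ is
expanding if and only if $c(E)=0$.

By definition, an expanding triple has no nonzero contracting
subtriple. Conversely, an element of $E_0$ annihilated by $V$ spans
a contracting subtriple. If some subtriple has $b<0$, then a
minimal one is contracting, because its proper subtriples have
$b\geq 0$.
\end{proof}

We use this lemma without further mention. The next one is a
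version for modules of the simplest case of Pl\"unnecke's
inequality (compare \cite{Pe12} and \cite{Le14}).

\begin{lemma}\label{lemma:Plunnecke}
Let $E$ be a triple.
\begin{enumerate}
\item If $E$ is expanding, then $a\geq 0$ on all its subtriples.
\item If $E_2=VE_1$ and $a\leq 0$ on all quotients of $E$, then
$b\leq 0$ on all quotients of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices to treat $E$ itself. Let $v_1,\ldots,v_r$ be a
basis of $V$ and put $\iota(e)=(v_1e,\ldots,v_re)$. Then
$(0,\iota E_0,\iota E_1)$ is a subtriple of the expanding triple
$E^{\oplus r}$. Therefore,
\[
\dim E_1\geq\dim\iota E_1\geq\dim\iota E_0=\dim E_0.
\]
The hypothesis of (2) says that $E^\vee$ is expanding, so that (2)
follows from~(1).
\end{proof}

\begin{lemma}\label{lemma:quotients}
Let $E$ be a contracting triple such that $\theta(C)\leq\theta(E)$
for all contracting subtriples $C$. Then $a(Q)<0$ for every nonzero
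quotient $Q$ of $E$.
\end{lemma}

\begin{proof}
Write $Q=E/K$ and put $E'=E/c(K)$. The triple $E'$ is nonzero and
contracting, and $\theta(E')\geq 0$. Either $a(E')\leq b(E')<0$, or
$E'$ lives in degree $0$. In both cases $a(E')<0$. Finally,
$a(Q)=a(E')-a(K/c(K))\leq a(E')$ by Lemma~\ref{lemma:Plunnecke}.
\end{proof}

\subsection{Extremal triples}

The notions below are modeled on tilting at a torsion pair
(\cite{HRS96}) and on tilt stability (\cite{BMT14}). We need no
results from those theories.

A homomorphism $f:F\to G$ is \emph{dominant} if $F$ and $G$ are
expanding and $\coker f$ is contracting. A composite of dominant
homomorphisms is dominant.

\begin{lemma}\label{lemma:dominant}
If $f:F\to G$ is dominant, then $\theta(G)\leq b(G)\leq b(F)$. If
moreover $b(G)=b(F)$ and $a(G)\geq a(F)$, then $f$ is surjective
and its kernel is balanced.
\end{lemma}

\begin{proof}
We have $a(G)\geq 0$ and $b(G)=b(F)-b(\ker f)+b(\coker f)$, which
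proves the inequalities. If $b(G)=b(F)$, then $b(\ker f)=0$ and
$\coker f$ lives in degree $0$. In that case
\[
a(G)=a(F)-a(\ker f)-\dim\coker f,
\]
and $a(\ker f)\geq 0$ by Lemma~\ref{lemma:Plunnecke}.
\end{proof}

An expanding triple $F$ is \emph{extremal} if it has no nonzero
balanced subtriple and $\theta(G)\leq\theta(F)$ for every dominant
$F\to G$.

\begin{lemma}\label{lemma:existence}
Every expanding triple $L$ admits a dominant homomorphism to an
extremal triple $F$ such that $\theta(G)\leq\theta(F)$ for every
dominant $L\to G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:dominant}, there is a dominant $L\to F$ with
$\theta(F)$ maximal. Among these we choose one with $\dim F$
minimal. We only have to exclude a nonzero balanced subtriple
$B\subset F$.

Given such a $B$, let $G$ be the quotient of $F/B$ by $C=c(F/B)$.
The map $F\to G$ is dominant, and $b(G)=b(F)-b(C)\geq b(F)$. Hence
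$b(C)=0$, the triple $C$ lives in degree $0$, and $a(G)\geq a(F)$.
By Lemma~\ref{lemma:dominant}, the kernel of $F\to G$ is balanced.
Thus $\theta(G)=\theta(F)$, although $\dim G<\dim F$.
\end{proof}

We call a linear map $\sigma$ from $V$ to $F_0$ or $F_1$
\emph{symmetric} if $v\sigma(w)=w\sigma(v)$ for all $v,w\in V$.

\begin{lemma}\label{lemma:extremal}
Let $F$ be an extremal triple.
\begin{enumerate}
\item We have $0\leq a(F)\leq b(F)$, and $b(F)>0$ unless $F=0$.
\item If $F'\subset F$ and $F/F'$ is expanding, then $F'$ is
extremal.
\item Every symmetric map $V\to F_1$ has the form $v\mapsto ve$ for
a unique $e\in F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $F\to 0$ is dominant, so that $\theta(F)\geq 0$. Together
with Lemma~\ref{lemma:Plunnecke} and the absence of balanced
subtriples, this gives (1).

For (2), let $F'\to G'$ be dominant and let $G$ be the pushout of
$F\leftarrow F'\to G'$. It is an extension of $F/F'$ by $G'$, and
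the maps $F\to G$ and $F'\to G'$ have the same cokernel. Hence
$F\to G$ is dominant, and
$\theta(G')-\theta(F')=\theta(G)-\theta(F)\leq 0$.

For (3), let $\Sigma$ be the space of symmetric maps $V\to F_1$.
The rule $v\cdot\sigma=\sigma(v)$ makes $G=(\Sigma,F_1,F_2)$ an
expanding triple. The natural map $F\to G$ is injective and
dominant. Therefore,
$\dim\Sigma-\dim F_0=\theta(G)-\theta(F)\leq 0$.
\end{proof}

\section{Normality and sumsets}
\label{section:applications}

Here we deduce Theorem~\ref{theorem:main} and
Corollary~\ref{corollary:lattice} from
Theorem~\ref{theorem:addition}, whose proof occupies
Section~\ref{section:proof}. We then treat cones.

\subsection{Finite schemes}

\begin{proposition}\label{proposition:powers}
If $(A,V)$ is $\mu$-sparse, then $V^d=A$ for every integer
$d\geq 2$ with $d\geq\mu+1-2/\mu$.
\end{proposition}

\begin{proof}
We may assume that $\mu>1$, since otherwise $V=A$. Suppose that a
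nonzero linear form $\varphi$ on $A$ vanishes on $V^d$. We replace
$A$ by its quotient by the largest ideal contained in
$\ker\varphi$. The pairing $\varphi(xy)$ is then nondegenerate, and
$V^d$ contains no nonzero ideal. Put $\ell=\dim A$.

Theorem~\ref{theorem:addition} applies to $M=A$ and $W=V^j$ for
$1\leq j\leq d-2$. Also, $V$ is orthogonal to $V^{d-1}$. Hence
\[
\ell\geq\dim V+\dim V^{d-1}\geq 2\dim V+\frac{(d-2)\ell}{\mu+1}.
\]
By (\ref{equation:sparse}), we have
$\dim V\geq 1+(\ell-1)/\mu>\ell/\mu$. Therefore,
$1>\frac{2}{\mu}+\frac{d-2}{\mu+1}$, which means that
$d<\mu+1-2/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Choose a hyperplane disjoint from $Z$. Put $A=H^0(Z,\OOO_Z)$, and
let $V\subset A$ be the image of the polynomials of degree at most
$1$ on the complement of the hyperplane. Then $Z$ is $d$-normal if
and only if $V^d=A$. A nonzero quotient $A'$ defines a subscheme of
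length $\dim A'$ whose span has dimension $\dim V'-1$. Thus $(A,V)$
is $\mu(Z)$-sparse, and Proposition~\ref{proposition:powers}
applies.
\end{proof}

\begin{remark}\label{remark:CB}
Suppose that $Z$ has the Cayley--Bacharach property in degree $d$,
that is, every form of degree $d$ vanishing on a subscheme of
colength one vanishes on $Z$. Then $V^d$ contains no nonzero ideal.
By Theorem~\ref{theorem:addition}, the Hilbert function of $Z$
increases by at least $\deg Z/(\mu(Z)+1)$ in each of the degrees
$1,\ldots,d$.
\end{remark}

\subsection{Lattice points}

\begin{proof}[Proof of Corollary~\ref{corollary:lattice}]
For a fundamental set $R$, let $A_R$ be the quotient of
$\kk[x_1,\ldots,x_s]$ by the monomials with exponents outside $R$.
Let $V_R$ be the span of the monomials with exponents in $Y\cap R$.
Fix a monomial order. The standard monomials of a nonzero quotient
$A'$ of $A_R$ form a basis of $A'$, and their exponents form a
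fundamental set $T\subset R$. The image of $V_R$ in $A'$ therefore
has dimension at least $|Y\cap T|\geq 1+\beta(\dim A'-1)$. This
shows that $(A_R,V_R)$ is $\frac{1}{\beta}$-sparse. By
Proposition~\ref{proposition:powers}, we have $R\subset hY$ for
$h\geq\frac1\beta+1$, which proves the second assertion.

For the first, we must estimate $|(X+Y)\cap R|$, and we may assume
that $R\not\subset X+Y$. Let $R'$ be the smallest fundamental set
containing $R\setminus(X+Y)$. Let $W\subset A_{R'}$ be the span of
the monomials with exponents in $X\cap R'$. Then $V_{R'}W$ is
spanned by the monomials with exponents in $(X+Y)\cap R'$. The
socle of $A_{R'}$ is spanned by the monomials at the maximal points
of $R'$, and none of these points lies in $X+Y$. Hence $V_{R'}W$
contains no nonzero ideal. Theorem~\ref{theorem:addition} gives
\[
|(X+Y)\cap R'|-1\geq|X\cap R'|-1+\frac{\beta|R'|}{1+\beta}
\geq\Big(\alpha+\frac{\beta}{1+\beta}\Big)(|R'|-1).
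\]
Since $R\setminus R'\subset X+Y$, the assertion follows.
\end{proof}

\subsection{Cones}

\begin{proposition}\label{proposition:cones}
Let $Z\subset\mathbb A^n\subset\PP^n$ be a finite scheme defined by
a homogeneous ideal of $\kk[x_1,\ldots,x_n]$. If $\mu(Z)\leq d$ for
an integer $d$, then $Z$ is $d$-normal.
\end{proposition}

\begin{proof}
We may assume that $d\geq 2$. We have to show that the graded
algebra $A$ of $Z$ vanishes in degree $d+1$. Call a graded quotient
$C$ of $A$ \emph{large} if $\dim C_{\geq d}>\dim C_1$. A graded
quotient that is nonzero in degree $d+1$ has a further Gorenstein
quotient with socle in that degree. The latter is large, because
its parts of degrees $1$ and $d$ are dual. Thus it suffices to show
that there are no large quotients.

Suppose that $A'$ is a large quotient of least dimension, and put
$k=\dim A'_1$. Let $B$ be the quotient of $A'$ by a line in its top
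degree. No quotient of $B$ is large, so that $B_{d+1}=0$ and
$\dim B_d=\dim B_1=k$.

Fix $i$ with $1<i<d$. Choose subspaces $J_{i-1}\subset B_{i-1}$ and
$J_i\subset B_i$ with $B_1J_{i-1}\subset J_i$ for which
$\dim J_i-\dim J_{i-1}$ is minimal. We extend them to a homogeneous
ideal $J$ by putting
\[
J_{j+1}=B_1J_j\ \ (j\geq i),\qquad
J_{j-1}=\{x\in B_{j-1}: B_1x\subset J_j\}\ \ (j<i).
\]
Put $C=B/J$, and consider triples over the space $B_1$. By
minimality, $(C_{i-2},C_{i-1},C_i)$ and
$(J_{i-1},J_i,J_{i+1})^\vee$ are expanding. By
Lemma~\ref{lemma:Plunnecke} and induction, so are
$(C_{j-2},C_{j-1},C_j)$ for $j\leq i$ and
$(J_{j-1},J_j,J_{j+1})^\vee$ for $j\geq i$. In particular,
$\dim C_1\leq\dim C_i$ and $\dim J_d\leq\dim J_i$. As $C$ is not
large,
\[
k=\dim J_d+\dim C_d\leq\dim J_i+\dim C_1\leq\dim B_i.
\]
Consequently $\dim A'=\dim B+1\geq dk+2$, contrary to
$\mu(Z)\leq d$.
\end{proof}

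\section{Proof of Theorem~\ref{theorem:addition}}
\label{section:proof}

We first show that an extremal triple can be continued to lower
degrees without losing extremality. This allows us to apply
Lemma~\ref{lemma:generation} only to small subspaces. We then find
a submodule $I\subset M$ such that both $M/I$ and the dual of $I$
are generated by extremal triples.

\subsection{The shift of an extremal triple}

For a triple $F$, let $F^-_0$ be the space of symmetric maps
$V\to F_0$. With the rule $v\cdot\sigma=\sigma(v)$, we obtain a
triple
\[
F^-=(F^-_0,F_0,F_1),\qquad b(F^-)=a(F).
\]
Multiplication by $v\in V$ defines a homomorphism of triples
$m_v:F^-\to F$. The next statement is analogous to the monotonicity
of stability conditions under twisting, called the Bayer property
in \cite{Li25}.

\begin{proposition}\label{proposition:shift}
If $F$ is extremal, then so is $F^-$.
\end{proposition}

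\begin{proof}
A subtriple $B$ of $F^-$ gives a subtriple $B^+=(B_1,B_2,VB_2)$ of
$F$, and $b(B)=a(B^+)\geq 0$ by Lemma~\ref{lemma:Plunnecke}. No
nonzero element of $F^-_0$ is annihilated by $V$. Hence $F^-$ is
expanding. If $B$ is balanced, then $a(B^+)=0$, and so $a\leq 0$ on
all quotients of $B^+$. Lemma~\ref{lemma:Plunnecke}(2) then shows
that $B^+$ is balanced. Therefore $B^+=0$, and $B=0$.

By Lemma~\ref{lemma:dominant}, we can choose a dominant
$f:F^-\to G$ with $\theta(G)$ maximal and, subject to this, with
$b(G)$ maximal. We must show that $\theta(G)\leq\theta(F^-)$. Put
$E=\coker f$. For a contracting subtriple $C\subset E$, the map from
$F^-$ to the preimage of $C$ in $G$ is dominant. Thus
$\theta(C)\leq\theta(E)$, and Lemma~\ref{lemma:quotients} yields
\begin{equation}\label{equation:cokernel}
a(Q)<0\ \text{ for every nonzero quotient $Q$ of $E$.}
\end{equation}

\medskip
\emph{Step 1. Each $m_v$ factors through $f$.}
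\medskip

Let $H\subset G\oplus F$ be the preimage of the largest contracting
subtriple of the cokernel of $(f,m_v):F^-\to G\oplus F$. Put
$H'=(G\oplus F)/H$. The map $F^-\to H$ is dominant. So is
$F\to H'$, because $H'$ is expanding and the cokernel is a quotient
of $E$. Therefore, $\theta(H)\leq\theta(G)$ and
$\theta(H')\leq\theta(F)$. By additivity both are equalities. Now
the choice of $G$ gives $b(H)\leq b(G)$, and
Lemma~\ref{lemma:dominant} gives $b(H')\leq b(F)$. These are again
equalities. By Lemma~\ref{lemma:dominant}, the map $F\to H'$ is
surjective with balanced kernel, and hence is an isomorphism.

It follows that $H$ is the graph of a homomorphism $s_v:G\to F$,
and $s_vf=m_v$. We construct $s_v$ for the vectors of a basis of
$V$ and extend linearly in $v$.

\medskip
\emph{Step 2. We have $ws_v(g)=vs_w(g)$ for all $v,w\in V$ and all
$g$ in $G_0$ or $G_1$.}
\medskip

Put $\delta(g)=ws_v(g)-vs_w(g)$. This defines maps $G_0\to F_1$ and
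$G_1\to F_2$ that commute with $V$ and vanish on the image of $f$.
Hence $Q=(\delta G_0,\delta G_1,0)$ is a quotient of $E$. On the
other hand, $(0,\delta G_0,\delta G_1)$ is a subtriple of $F$, so
that $a(Q)\geq 0$. By (\ref{equation:cokernel}), we get $\delta=0$.

\medskip
\emph{Step 3. The map $f$ is surjective, and it is injective in
degrees $0$ and $1$.}
\medskip

By Step 2, the map $v\mapsto s_v(g)$ is symmetric for $g$ in $G_0$
or $G_1$. For $g\in G_0$ it is an element $r_0(g)$ of $F^-_0$. For
$g\in G_1$, Lemma~\ref{lemma:extremal}(3) gives a unique
$r_1(g)\in F_0=F^-_1$ such that $vr_1(g)=s_v(g)$ for all $v$. Since
$s_vf=m_v$, the linear maps $r_0$ and $r_1$ are left inverses of
$f$ in degrees $0$ and $1$. For $g\in G_0$ and $v,w\in V$ we have
\[
wr_1(vg)=s_w(vg)=vs_w(g)=ws_v(g),
\]
so that $r_1(vg)=s_v(g)=v\cdot r_0(g)$. Therefore,
$K=(\ker r_0,\ker r_1,G_2)$ is a subtriple of $G$, and
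$a(E)=a(K)\geq 0$. By (\ref{equation:cokernel}), we have $E=0$.

\medskip
Step 3 gives $\theta(G)=\theta(F^-)-\dim\ker f\leq\theta(F^-)$, as
required.
\end{proof}

\subsection{Modules generated by extremal triples}

From here on, the pair $(A,V)$ is $\mu$-sparse. We write $v_0$ for
the unit of $A$ when it is regarded as an element of $V$, and thus
as an operator of degree one. An $A$-module $M$ gives a balanced
triple $\widetilde M=(M,M,M)$. It is expanding, because $v_0$ acts
by identity maps.

\begin{proposition}\label{proposition:length}
Let $M$ be an $A$-module, let $F$ be an extremal triple, and let
$\rho:F\to\widetilde M$ be a homomorphism. Then
\begin{enumerate}
\item $\dim A\rho(F_1)\leq a(F)+\mu b(F)\leq(\mu+1)b(F)$;
\item $\dim A\rho(F_0)\leq(\mu+1)a(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\sigma\in F^-_0$ and $v\in V$, we have the equalities
\[
\rho(\sigma(v))=\rho(v_0\sigma(v))=\rho(v\sigma(v_0))=v\rho(\sigma(v_0))
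\]
in $M$. Hence $\sigma\mapsto\rho(\sigma(v_0))$, together with the
restrictions of $\rho$ to $F_0$ and $F_1$, defines a homomorphism
$F^-\to\widetilde M$. The triple $F^-$ is extremal by
Proposition~\ref{proposition:shift}, and assertion (1) for $F^-$
implies assertion (2) for $F$.

The second inequality of (1) follows from
Lemma~\ref{lemma:extremal}(1). We prove the first by induction on
$\dim F_2$. We may assume that $F\ne 0$, and then
$\dim F_1<\dim F_2$. Put $M'=A\rho(F_0)$, which is contained in
$A\rho(F_1)$. Let $F'$ be the preimage of $\widetilde{M'}$ in $F$.
The triple $F''=F/F'$ embeds in $\widetilde{M/M'}$ and so is
expanding. By Lemma~\ref{lemma:extremal}(2), the triple $F'$ is
extremal. The top part of $(F')^-$ is $F'_1$, whose dimension is
less than $\dim F_2$. Thus (1) holds for $(F')^-$, and (2) holds
for $F'$. Since $F'_0=F_0$, we obtain
\[
\dim M'\leq(\mu+1)a(F')\leq a(F')+\mu b(F').
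\]
Next, $F''_0=0$ and $VF''_1\subset F''_2$. Applying
Lemma~\ref{lemma:generation} to the subspace $F''_1$ of $M/M'$, we
obtain
\[
\dim\big(A\rho(F_1)/M'\big)\leq a(F'')+\mu b(F'').
\]
The sum of these two estimates is the desired one.
\end{proof}

\subsection{Splitting the module}

Let $M$ and $W$ be as in Theorem~\ref{theorem:addition}. Consider
the subtriple $L=(0,W,VW)$ of $\widetilde M$. Our aim is the
inequality $\dim M\leq(\mu+1)b(L)$.

Choose $f:L\to F$ as in Lemma~\ref{lemma:existence}, and let $P$ be
the pushout of $F\leftarrow L\to\widetilde M$. Thus we have an
exact sequence
\begin{equation}\label{equation:pushout}
0\to L\to F\oplus\widetilde M\to P\to 0.
\end{equation}
The cokernel of $F\to P$ is $\widetilde M/L$, and the cokernel of
$\widetilde M\to P$ is $\coker f$. Put $N=c(P)$.

The map $\widetilde M\to P/N$ is dominant. Its source is balanced,
while $a$ and $b$ are nonnegative on its target. By
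Lemma~\ref{lemma:dominant}, it is surjective with balanced kernel.
Multiplication by $v_0$ shows that the three parts of the kernel
are nested, so that they are all equal to one subspace
$I\subset M$. We have $VI=I$, and hence $I$ is a submodule by
Lemma~\ref{lemma:generation}. Therefore $P/N\cong\widetilde{M/I}$,
and (\ref{equation:pushout}) gives
\begin{equation}\label{equation:numbers}
b(N)=b(F)-b(L),\qquad\theta(N)=\theta(F)-\theta(L).
\end{equation}

The image of $F_1$ in $M/I$ contains the image of $W$, which
generates $M/I$. By Proposition~\ref{proposition:length}(1),
\begin{equation}\label{equation:quotient-bound}
\dim M/I\leq(\mu+1)b(F).
\end{equation}
To estimate $\dim I$, we need two lemmas.

\begin{lemma}\label{lemma:test}
Let $D\to N$ be a homomorphism whose source is contracting and
whose kernel is expanding. Then $\theta(D)\leq\theta(N)$.
\end{lemma}

\begin{proof}
Let $G$ be the kernel of the sum map
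$F\oplus\widetilde M\oplus D\to P$. By (\ref{equation:pushout}),
there is an exact sequence $0\to L\to G\to D\to 0$. The projection
$G\to F\oplus\widetilde M$ has an expanding image, and its kernel
is the kernel of $D\to N$. Hence $G$ is expanding and $L\to G$ is
dominant. The choice of $F$ gives
$\theta(L)+\theta(D)\leq\theta(F)$, and we conclude by
(\ref{equation:numbers}).
\end{proof}

\begin{lemma}\label{lemma:dual}
The triple $N^\vee$ is extremal.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:test} and~\ref{lemma:quotients}, every nonzero
quotient of $N$ has $a<0$. Equivalently, every nonzero subtriple of
$N^\vee$ has $b>0$. Thus $N^\vee$ is expanding and has no nonzero
balanced subtriple.

Let $N^\vee\to G$ be dominant. Put $D=G^\vee$, and let $K$ be the
kernel of the dual map $D\to N$. Since $K^\vee$ is contracting, all
subtriples of $K$ have $a\geq 0$. Hence $\theta(c(K))\leq 0$, and
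the triple $D'=D/c(K)$ satisfies $\theta(D')\geq\theta(D)$. Since
$G$ is expanding, all quotients of $D$ have $a\leq 0$ and
$b\leq 0$. The expanding quotient $D'/c(D')$ is therefore balanced.
The kernel of $c(D')\to N$ lies in $K/c(K)$ and so is expanding.
By Lemma~\ref{lemma:test},
\[
\theta(G)=\theta(D)\leq\theta(D')=\theta(c(D'))\leq\theta(N)=\theta(N^\vee).
\qedhere
\]
\end{proof}

The map $\widetilde M\to P$ sends $\widetilde I$ into $N$. By
duality we obtain a homomorphism $\rho:N^\vee\to\widetilde{I^*}$,
where $I^*=\operatorname{Hom}_\kk(I,\kk)$ is the dual $A$-module.
The part of $N^\vee$ of degree $0$ is $N_2^*$. The orthogonal of
$A\rho(N_2^*)$ in $I$ is a submodule that maps to zero in $P_2$. It
then maps to zero in the quotient $M/VW$ of $P_2$. Since $VW$
contains no nonzero submodule, this orthogonal vanishes, and
$A\rho(N_2^*)=I^*$. Lemma~\ref{lemma:dual},
Proposition~\ref{proposition:length}(2), and
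(\ref{equation:numbers}) now give
\[
\dim I\leq(\mu+1)a(N^\vee)=(\mu+1)\big(b(L)-b(F)\big).
\]
Adding this to (\ref{equation:quotient-bound}), we get
\[
\dim M\leq(\mu+1)b(L)=(\mu+1)(\dim VW-\dim W),
\]
which proves Theorem~\ref{theorem:addition}.

\begin{thebibliography}{99}

\bibitem{BSZ18} C.~Bachoc, O.~Serra, G.~Z\'emor,
\emph{Revisiting Kneser's theorem for field extensions},
Combinatorica \textbf{38} (2018); arXiv:1510.01354.

\bibitem{BMT14} A.~Bayer, E.~Macr\`{\i}, Y.~Toda,
\emph{Bridgeland stability conditions on threefolds I:
Bogomolov--Gieseker type inequalities},
J. Algebraic Geom. \textbf{23} (2014), 117--163.

\bibitem{BL17} V.~Beck, C.~Lecouvey,
\emph{Additive combinatorics methods in associative algebras},
Confluentes Math. \textbf{9} (2017); arXiv:1504.02287.

\bibitem{Ed65} J.~Edmonds,
\emph{Minimum partition of a matroid into independent subsets},
J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 67--72.

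\bibitem{EH92} D.~Eisenbud, J.~Harris,
\emph{Finite projective schemes in linearly general position},
J. Algebraic Geom. \textbf{1} (1992), 15--30.

\bibitem{EK89} D.~Eisenbud, J.-H.~Koh,
\emph{Remarks on points in a projective space},
Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ.
\textbf{15}, Springer, 1989, 157--172.

\bibitem{Fr66} A.~R.~Freedman,
\emph{An inequality for the density of the sum of sets of vectors
in $n$-dimensional space},
Pacific J. Math. \textbf{19} (1966), 265--267.

\bibitem{Ha96} Y.~O.~Hamidoune,
\emph{An isoperimetric method in additive theory},
J. Algebra \textbf{179} (1996), 622--630.

\bibitem{HRS96} D.~Happel, I.~Reiten, S.~Smal\o,
\emph{Tilting in abelian categories and quasitilted algebras},
Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem{Kh32} A.~Khinchin,
\emph{Zur additiven Zahlentheorie},
Mat. Sb. \textbf{39} (1932), 27--34.

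\bibitem{Kv63} B.~Kvarda,
\emph{On densities of sets of lattice points},
Pacific J. Math. \textbf{13} (1963), 611--615.

\bibitem{Kw00} S.~Kwak,
\emph{Generic projections, the equations defining projective
varieties and Castelnuovo regularity},
Math. Z. \textbf{234} (2000), 413--434.

\bibitem{Le14} C.~Lecouvey,
\emph{Pl\"unnecke and Kneser type theorems for dimension estimates},
Combinatorica \textbf{34} (2014); arXiv:1109.0134.

\bibitem{LP24} D.~Lee, E.~Park,
\emph{Castelnuovo--Mumford regularity of finite schemes},
arXiv:2412.15096.

\bibitem{Li25} C.~Li,
\emph{A real reduction of stability conditions}, preprint, 2025.

\bibitem{Ma42} H.~B.~Mann,
\emph{A proof of the fundamental theorem on the density of sums of
sets of positive integers},
Ann. of Math. \textbf{43} (1942), 523--527.

\bibitem{MZ15} D.~Mirandola, G.~Z\'emor,
\emph{Critical pairs for the product Singleton bound},
IEEE Trans. Inform. Theory \textbf{61} (2015); arXiv:1501.06419.

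\bibitem{NT20} U.~Nagel, B.~Trok,
\emph{Segre's regularity bound for fat point schemes},
Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{20} (2020);
arXiv:1611.06279.

\bibitem{Ni15} W.~Niu,
\emph{Castelnuovo--Mumford regularity bounds for singular surfaces},
Math. Z. \textbf{280} (2015); arXiv:1306.6535.

\bibitem{Pe12} G.~Petridis,
\emph{New proofs of Pl\"unnecke-type estimates for product sets in
groups},
Combinatorica \textbf{32} (2012), 721--733.

\bibitem{St78} R.~P.~Stanley,
\emph{Hilbert functions of graded algebras},
Adv. Math. \textbf{28} (1978), 57--83.

\end{thebibliography}

\end{document}
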